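\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DCH}{DCH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{Decomposable cycles and reducible surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a smooth complex projective surface $X$, let $\DCH_0(X)\subset\CH_0(X)$ be the group of \emph{decomposable} $0$-cycles, i.e.\ the subgroup spanned by all products of two divisor classes. By a theorem of Beauville and Voisin~\cite{BV}, this group is infinite cyclic when $X$ is a $K3$ surface, for instance a smooth quartic in $\PP^3$. How large can it be for surfaces of higher degree? Fu~\cite[\S1.4]{Fu} constructed smooth octics for which its rank is at least $2$. O'Grady~\cite{OG} then proved that in each degree $d$ there is a smooth surface for which the rank is at least $\lfloor\frac{d-1}{3}\rfloor$. We give a short proof of O'Grady's theorem, which also yields a better bound.

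\begin{thm}\label{thm:main}
For every $d\ge 1$ there is a smooth surface $X\subset\PP^3$ of degree $d$ with
\[
\operatorname{rank}\DCH_0(X)\ \ge\ \Bigl\lfloor\frac{d-1}{2}\Bigr\rfloor .
\]
\end{thm}

In particular rank at least $2$ occurs already for quintics.

Here is an outline of the argument. As in~\cite{OG}, we take disjoint smooth curves $C_1,\dots,C_n\subset\PP^3$ of genus $2$ and degree $5$, and a very general surface $X$ of degree $d$ containing them. Let $H$ be the hyperplane class. By adjunction the degree-$0$ cycles
\[
z_j=5K_{C_j}-2H|_{C_j}
\]
are decomposable on $X$, and the problem is to show that they are independent. O'Grady does this by determining the vertical cycles on the universal surface. That requires a Noether--Lefschetz theorem along every irreducible hypersurface of the linear system, whose proof is the hardest part of~\cite{OG}.

We specialize instead. The cycles $z_j$ do not move with $X$, so a relation among them on the very general $X$ holds on every member of the linear system, however singular. Each $C_i$ lies on a quadric $Q_i$, and $z_i$ is trivial on $Q_i$. Hence, if $X$ breaks up into the quadrics $Q_i$ for $i\ne j$, a quintic containing $C_j$, and possibly a plane, then all terms of the relation disappear except the $j$-th. A second specialization collapses the quadrics onto the plane. Everything is thus reduced to a single example: a quintic containing one such curve, on which $5K-2H$ remains non-zero after a plane section is removed. We obtain it as a double cover of an open subset of a quartic $K3$ surface, in such a way that $5K-2H$ maps to a non-zero multiple of a point that we are free to choose. Mumford's theorem then applies. No Noether--Lefschetz theory is used.

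The idea behind this example is due to Fu, who acknowledges Voisin's help. In~\cite[\S1.4]{Fu} the normalization of a nodal curve on a quartic is embedded in a second $\PP^3$, and the quartic is pulled back to an octic. In our variant the curve is a tangent plane section, and the quartic contains three concurrent lines. These lines make three planes split off from the octic, leaving a quintic.

Section~\ref{sec:tools} collects three standard facts. The quintic is constructed in Section~\ref{sec:quintic}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\medskip
\noindent{\bf Conventions and notation:} The ground field is $\CC$. A property holds at a \emph{generic} (respectively \emph{very general}) point if it holds outside a finite (respectively countable) union of proper closed subsets. Surfaces in $\PP^3$ may be reducible or non-reduced.

In what follows $\CH_0$ is the Chow group of~\cite{Ful} tensored with $\QQ$. It is defined for every scheme of finite type over a field, it depends only on the reduced scheme, and it has proper push-forwards and restrictions to open subsets. If $z$ is a $0$-cycle supported on $X$, we write ``$z\equiv0$ on $X$'' when its class in $\CH_0(X)$ vanishes.

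\section{Surfaces containing a given cycle}\label{sec:tools}

\subsection{Specialization}
Given a scheme of finite type over a discrete valuation ring, there is a specialization homomorphism from $\CH_0$ of the generic fiber to $\CH_0$ of the closed fiber. It sends the generic point of a section to the closed point of that section; see~\cite[\S20.3]{Ful}. The following consequence is well known.

\begin{lmm}\label{lmm:spec}
Let $\cX\subset\PP^3\times\aff^N$ be a closed subscheme, with fibers $X_t\subset\PP^3$ for $t\in\aff^N$. Let $z$ be a $0$-cycle on $\PP^3$ which is supported on every $X_t$. If $z\not\equiv0$ on one fiber, then $z\not\equiv0$ on the very general fiber.
\end{lmm}

\begin{proof}
First recall that extension of the ground field is injective on $\CH_0$ (compare~\cite[Appendix to Lecture~1]{Bl}). Indeed, a rational equivalence is defined over a finitely generated extension, so it is enough to treat finite extensions and extensions $K\subset K(s)$. For the former one pushes forward, and for the latter one specializes $s$ to $0$.

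We may assume that $z\not\equiv0$ on $X_0$. Let $k\subset\CC$ be a countable field over which $\cX$ and all points of $z$ are defined. The coordinates $t_1,\dots,t_N$ of a very general $t$ are algebraically independent over $k$. Thus $X_t$ is obtained by extension of scalars from the generic fiber of $\cX_k\to\aff^N_k$. If $z\equiv0$ on $X_t$, then $z\equiv0$ on that generic fiber. Specializing $t_N,\dots,t_1$ to $0$, one at a time, gives $z\equiv0$ on $X_0$, a contradiction.
\end{proof}

\subsection{Smoothness}

\begin{lmm}\label{lmm:bertini}
Let $Z\subset\PP^3$ be a reduced curve, not necessarily connected, such that $\cI_Z(d)$ is globally generated. The generic $X\in|\cI_Z(d)|$ is smooth away from the singular points of $Z$.
\end{lmm}

\begin{proof}
Away from $Z$ this is Bertini's theorem. At a smooth point $x$ of $Z$, the space $H^0(\cI_Z(d))$ surjects onto $\cI_Z/\gm_x\cI_Z$, which is a $2$-dimensional subspace of $\gm_x/\gm_x^2$. So the surfaces singular at $x$ have codimension $2$, while $x$ moves on a curve.
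\end{proof}

\subsection{Mumford's theorem}
We use the theorem of~\cite{Mum} in the form given to it by Bloch and Srinivas~\cite{BS}; see also~\cite[Appendix to Lecture~1]{Bl}.

\begin{thm}\label{thm:mumford}
Let $S$ be a smooth connected projective surface with $p_g(S)>0$. Then $\CH_0(U)\ne0$ for every dense open $U\subset S$.
\end{thm}

Rational coefficients are the natural setting for their proof. If $\CH_0(U)=0$, then a positive multiple of the diagonal is equivalent to a cycle supported on $(B\times S)\cup(S\times B)$ for some curve $B$, and such a cycle acts as zero on $H^0(\Omega^2_S)$.

\section{A quintic surface containing a curve of genus two}\label{sec:quintic}

\subsection{The main result of the section}
Let $C\subset\PP^3$ be a smooth connected curve of genus $2$ and degree $5$. We set
\[
z_C:=5K_C-2H|_C .
\]
This divisor class of degree $0$ on $C$ determines a $0$-cycle class on every surface containing $C$. We recall a classical fact.

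\begin{lmm}\label{lmm:cubics}
The curve $C$ lies on a unique quadric, and $\cI_C(3)$ is globally generated.
\end{lmm}

\begin{proof}
Since $h^0(\cO_C(2))=9$, some quadric contains $C$. As $C$ is not planar and has degree greater than $4$, this quadric is unique. It follows that $H^1(\cI_C(2))=0$. Also $H^2(\cI_C(1))=H^1(\cO_C(1))=0$ and $H^3(\cI_C)=0$. Thus $\cI_C$ is $3$-regular in the sense of Castelnuovo--Mumford, and so $\cI_C(3)$ is globally generated~\cite[\S1.8]{Laz}.
\end{proof}

\begin{prp}\label{prp:quintic}
There exist a smooth connected curve $C\subset\PP^3$ of genus $2$ and degree $5$, a quintic surface $Y\supset C$ and a plane $P$ such that $z_C\not\equiv0$ on $Y\cup P$.
\end{prp}

The proof occupies the rest of the section.

\subsection{A tangent section of a quartic}
Let $\PP^3_y$ be an auxiliary projective space with coordinates $y_0,\dots,y_3$. Put $o=[0,0,0,1]$ and $U_y=\{y_0y_1y_2\ne0\}$. The ideal of the union of the three coordinate lines through $o$ is $(y_1y_2,y_0y_2,y_0y_1)$. Let $\Sigma=V(\Phi)$ be a generic quartic containing these lines, so that
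\begin{equation}\label{eq:Phi}
\Phi=y_1y_2A_0+y_0y_2A_1+y_0y_1A_2
\end{equation}
with generic quadratic forms $A_i$. By Lemma~\ref{lmm:bertini}, $\Sigma$ is smooth away from $o$. At $o$ it has an ordinary double point, because all $A_i(o)$ are non-zero. Hence the minimal resolution of $\Sigma$ is a $K3$ surface; in particular $\Sigma$ is not covered by lines.

By projective biduality~\cite[Ch.~1, \S1]{GKZ}, the contact locus of a generic tangent plane of $\Sigma$ is a linear space, hence a single point. So the Gauss map is birational onto the dual surface. In particular it is unramified at a generic point $p$, which means that the section of $\Sigma$ by the tangent plane ${\bf T}_p\Sigma$ has a node at $p$. Again by biduality the dual surface is not a plane, so the generic tangent plane misses $o$. Thus there is a dense open $\Sigma^0\subset\Sigma\cap U_y$ such that, for $p\in\Sigma^0$, we have $o\notin{\bf T}_p\Sigma$ and the curve
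\[
D:=\Sigma\cap{\bf T}_p\Sigma
\]
has a node at $p$ and no other singularity.

By Theorem~\ref{thm:mumford} we can choose $p\in\Sigma^0$ with $p\not\equiv0$ on $\Sigma^0$. A fortiori
\begin{equation}\label{eq:p}
p\not\equiv0\quad\text{on }\Sigma\cap U_y .
\end{equation}
After adding to $y_3$ a linear form in $y_0,y_1,y_2$, we may assume that ${\bf T}_p\Sigma=V(y_3)$. This changes neither $U_y$ nor the shape of~\eqref{eq:Phi}.

The plane quartic $D$ is irreducible, since its only singularity is one node. Its normalization $\nu\colon C\to D$ has genus $2$. If $p',p''\in C$ are the points over $p$, adjunction gives
\begin{equation}\label{eq:K}
K_C\sim\divi(y_0)-p'-p'' ,
\end{equation}
where divisors of sections are taken on $C$.

\subsection{An embedding of degree five}
By~\eqref{eq:Phi}, $D$ passes through the coordinate points $e_0,e_1,e_2$ of the plane $V(y_3)$. They differ from $p$, so we may view them as points of $C$. The line bundle
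\[
M:=\nu^*\cO_D(2)\otimes\cO_C(-e_0-e_1-e_2)
\]
has degree $5$. Hence it is very ample and $h^0(M)=4$. The conics $y_1y_2$, $y_0y_2$, $y_0y_1$ generate the ideal sheaf of $\{e_0,e_1,e_2\}$ in the plane. Thus they define, in this order, sections $x_0,x_1,x_2$ of $M$ without common zeros. These sections are linearly independent, because $D$ lies on no conic.

Complete them to a basis $x_0,\dots,x_3$ of $H^0(M)$, and use this basis to embed $C$ in $\PP^3$. The point $v=[0,0,0,1]$ is not on $C$. Since the standard Cremona transformation is an involution, on a dense open subset of $C$ we have
\begin{equation}\label{eq:cremona}
\nu=[x_1x_2,\ x_0x_2,\ x_0x_1,\ 0].
\end{equation}
Let $V(q)$ be the quadric containing $C$.

\begin{clm}\label{clm:monic}
The coefficient of $x_3^2$ in $q$ is non-zero.
\end{clm}

\begin{proof}
Both $x_1$ and $x_2$ vanish on the effective divisor $\divi(y_0)-e_1-e_2$, which has degree $2$. So the line $V(x_1,x_2)$ meets $C$ in a scheme of length at least $2$. By symmetry, the same is true of the other two coordinate lines through $v$. Suppose that $q(v)=0$. Since $v\notin C$, the quadric then contains all three lines, and $q$ is a linear combination of $x_1x_2$, $x_0x_2$, $x_0x_1$. By~\eqref{eq:cremona}, $D$ lies on a line, which is absurd.
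\end{proof}

\subsection{Proof of Proposition~\ref{prp:quintic}}
Let $U_x=\{x_0x_1x_2\ne0\}\subset\PP^3$, and define
\[
\psi\colon U_x\lra U_y,\qquad \psi=[x_1x_2,\ x_0x_2,\ x_0x_1,\ q].
\]
In the charts $x_0=1$ and $y_0=1$ this is the map
\[
(a,b,c)\longmapsto\Bigl(\frac1a,\ \frac1b,\ \frac{q(1,a,b,c)}{ab}\Bigr)
\]
from $(\CC^*)^2\times\CC$ to itself. By Claim~\ref{clm:monic} it is finite and surjective. By~\eqref{eq:cremona} it agrees with $\nu$ on $C\cap U_x$.

Substituting the four quadrics that define $\psi$ into~\eqref{eq:Phi}, we get
\[
\Phi(\psi)=x_0x_1x_2\cdot f,\qquad f:=x_0A_0(\psi)+x_1A_1(\psi)+x_2A_2(\psi).
\]
The form $f$ has degree $5$, and it is non-zero because $\psi$ is surjective. Let $Y:=V(f)$ and $P:=V(x_0)$. Then
\[
(Y\cup P)\cap U_x=Y\cap U_x=\psi^{-1}(\Sigma\cap U_y).
\]
In particular $Y$ contains $C$. Restriction followed by finite push-forward gives a homomorphism
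\begin{equation}\label{eq:push}
\CH_0(Y\cup P)\lra\CH_0(Y\cap U_x)\overset{\psi_*}{\lra}\CH_0(\Sigma\cap U_y).
\end{equation}
By~\eqref{eq:K}, the class $z_C$ is represented by the divisor
\[
5\divi(y_0)-2\divi(x_0)-5p'-5p''
\]
on $C$. The divisor $\divi(x_0)$ is disjoint from $U_x$, and so is $\divi(y_0)$, because $\nu(C\cap U_x)\subset U_y$. On the other hand $p',p''\in U_x$, because $p\in U_y$. Hence~\eqref{eq:push} sends $z_C$ to $-10p$, which is non-zero by~\eqref{eq:p}. \qed

\section{Proof of the main result}\label{sec:proof}

For $d\le4$ the bound in Theorem~\ref{thm:main} is at most $1$, and the class $H^2$ suffices. So let $d\ge5$, and write
\[
d=2n+3+\epsilon,\qquad n\ge1,\quad\epsilon\in\{0,1\}.
\]
Let $C$, $Y=V(f)$ and $P=V(l)$ be as in Proposition~\ref{prp:quintic}, and let $V(q)$ be the quadric containing $C$. Choose a very general $(g_1,\dots,g_n)\in\GL_4(\CC)^n$, and put
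\[
C_j:=g_j^{-1}(C),\qquad q_j:=q\circ g_j,\qquad z_j:=z_{C_j},\qquad Z:=C_1\cup\dots\cup C_n .
\]
The curves $C_j$ are pairwise disjoint, and no point lies on four of the quadrics $V(q_j)$.

\begin{clm}\label{clm:smooth}
The generic $X\in|\cI_Z(d)|$ is smooth.
\end{clm}

\begin{proof}
Let $x\in\PP^3$ and $J:=\{j\mid q_j(x)=0\}$. Consider the products $\prod_{j\in J}G_j\cdot\prod_{j\notin J}q_j$, where each $G_j$ is a cubic form vanishing on $C_j$. They have degree $2n+|J|\le2n+3\le d$. By Lemma~\ref{lmm:cubics} they generate $\cI_Z=\prod_j\cI_{C_j}$ at $x$. Thus $\cI_Z(d)$ is globally generated, and Lemma~\ref{lmm:bertini} applies.
\end{proof}

For each $j$, consider the surface
\[
X_j:=V\Bigl(\bigl((l^\epsilon f)\circ g_j\bigr)\cdot\prod_{i\ne j}q_i\Bigr)\in|\cI_Z(d)|.
\]

\begin{clm}\label{clm:diag}
On $X_j$ we have $z_i\equiv0$ for $i\ne j$, and $z_j\not\equiv0$.
\end{clm}

\begin{proof}
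For $i\ne j$ the cycle $z_i$ has degree $0$ and lies on the quadric $V(q_i)\subset X_j$. Any two points of a quadric surface are joined by a chain of lines, so $z_i\equiv0$.

For the second assertion, let $h=(h_i)_{i\ne j}$ range over the affine space of $(n-1)$-tuples of $4\times4$ matrices, and put
\[
T_h:=V\Bigl(l^\epsilon f\cdot\prod_{i\ne j}(q\circ h_i)\Bigr)\supset C .
\]
Choose $w\in\CC^4$ with $q(w)=1$. If every $h_i$ is the map $x\mapsto l(x)w$, then $T_h=V(l^{d-5}f)$ is supported on $Y\cup P$, and $z_C\not\equiv0$ on $T_h$ by Proposition~\ref{prp:quintic}. By Lemma~\ref{lmm:spec}, $z_C\not\equiv0$ on $T_h$ for very general $h$. The map $(g_1,\dots,g_n)\mapsto(g_ig_j^{-1})_{i\ne j}$ is dominant, so this applies to $h=(g_ig_j^{-1})_{i\ne j}$. For this $h$, the projectivity $g_j$ carries $(X_j,C_j)$ to $(T_h,C)$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Let $0\ne(r_1,\dots,r_n)\in\ZZ^n$, and pick $j$ with $r_j\ne0$. By Claim~\ref{clm:diag}, $\sum_ir_iz_i\not\equiv0$ on $X_j$. Apply Lemma~\ref{lmm:spec} to the family of zero loci parametrized by the vector space $H^0(\cI_Z(d))$. It gives $\sum_ir_iz_i\not\equiv0$ on the very general $X\in|\cI_Z(d)|$. Since $\ZZ^n$ is countable, $z_1,\dots,z_n$ are linearly independent in $\CH_0(X)$ for very general $X$. Such an $X$ is smooth by Claim~\ref{clm:smooth}, and by adjunction
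\[
z_j=C_j\cdot(5K_X+5C_j-2H)
\]
is decomposable. The $z_j$ have degree $0$, whereas $H^2$ has degree $d$. Hence $H^2,z_1,\dots,z_n$ are linearly independent decomposable classes, and $\DCH_0(X)$ has rank at least $n+1=\lfloor\frac{d-1}{2}\rfloor$. \qed

\end{document}
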